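# Operations on the K-theory of arbitrary schemes are determined by $K_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riou proved that, on smooth schemes over a regular base, homotopy classes of endomorphisms of the $K$-theory space correspond bijectively to natural operations on $K_0$. We prove this over every quasi-compact quasi-separated base, both for smooth and for arbitrary schemes, and with any oriented theory as target. No regularity, noetherianity, separatedness or resolution property is assumed. The main tool replaces Jouanolou's trick: every quasi-compact quasi-separated scheme $X$ has a smooth cover $X'\to X$ such that $X'$ has an ample line bundle and $K(X)\to K(X')$ is split injective.

## 1. Introduction

All schemes are quasi-compact and quasi-separated (qcqs). Categories of schemes are made small by a sufficiently large cardinal bound. Limits of spaces and spectra are homotopy limits.

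Let $\mathbf K$ be the Thomason–Trobaugh $K$-theory of perfect complexes [TT], and put $K=\Omega^\infty\mathbf K$. Let $K_0^{\rm vb}$ be the Grothendieck group of vector bundles. We write $[-,-]$ for homotopy classes of maps of presheaves of spaces, and $\operatorname{Nat}$ for maps of presheaves of sets.

### 1.1. Previous results

The problem is to decide on which categories of schemes the map
$$[K,K]\longrightarrow \operatorname{Nat}(K_0,K_0)\tag{1}$$
is bijective.

* Riou [R, Theorems 0.2, 1.1.4, 1.1.7] proved this for smooth separated schemes over a regular noetherian separated base $S$. There the left side is $\operatorname{End}_{\mathcal H(S)}(\mathbf Z\times\mathbf{Gr})$. He also treated several operands and described the operations by power series.
* Zanchetta [Z] extended the theorem to divisorial schemes (those with an ample family of line bundles) of finite type over a regular base. This is the strongest result on (1) known to me. It is a key tool in [KZ].
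* Annala and Iwasa [AI1, AI2] computed the oriented cohomology of the stack of vector bundles over any qcqs base, without $\mathbf A^1$-invariance; see also [AHI, Theorem 5.3]. This determines the left side of (1) in their setting, but not the right side.

There are two obstacles to going further. Over a singular base, $K$-theory is not $\mathbf A^1$-invariant even on smooth schemes, and affine schemes no longer detect operations (§5.3). Without an ample family, Jouanolou's trick is unavailable and $K_0$ need not be generated by vector bundles. An operation could therefore conceivably vanish on all vector bundles without being zero.

### 1.2. New results

Let $S$ be any qcqs scheme. A full subcategory $\mathcal C$ of $S$-schemes is **admissible** if it contains $S$ and contains every scheme that is smooth and quasi-projective over one of its objects. Examples are:

* smooth $S$-schemes, or smooth separated ones;
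* finitely presented $S$-schemes;
* all qcqs $S$-schemes;
* divisorial $S$-schemes of finite type, if $S$ is divisorial.

Let $\mathrm{Pic}$ be the presheaf of groupoids of line bundles, and let $\mathbf P(V)$ classify line bundle quotients of $V$. An **oriented theory** on $\mathcal C$ is a Zariski sheaf of spectra $E$ with the following structure:

1. $E$ is a module over a Zariski sheaf of $E_\infty$-rings $R$.
2. There is a map $c:\mathrm{Pic}\to\Omega^\infty R$ with $c(\mathcal O)=0$ in $\pi_0R(S)$.
3. For every vector bundle $V$ of rank $n\ge1$ on $X\in\mathcal C$, the powers $1,h,\dots,h^{n-1}$ of $h=c(\mathcal O(1))$ give an equivalence $E(X)^n\simeq E(\mathbf P(V))$.

With $R=\mathbf K$ and $c(L)=[L]-1$, examples include $\mathbf K$, $KH$, $THH$ and $TC$. Put $E_i=\pi_iE$. For a presheaf of spaces $\mathcal X$, put $E(\mathcal X)=\lim_{X\to\mathcal X}E(X)$, so that $\pi_0E(\mathcal X)=[\mathcal X,\Omega^\infty E]$.

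**Theorem A.** *Let $S$ be a qcqs scheme, $\mathcal C$ an admissible category and $E$ an oriented theory on $\mathcal C$. For all $m\ge0$ and $i\in\mathbf Z$, the maps*
$$\pi_iE(K^m)\longrightarrow\operatorname{Nat}(K_0^m,E_i)\longrightarrow\operatorname{Nat}((K_0^{\rm vb})^m,E_i)$$
*are bijective. These groups are canonically isomorphic to*
$$\prod_{\mathbf Z^m}E_i(S)[[\,c_j^{(a)}: j\ge1,\ 1\le a\le m\,]].$$
*In particular, (1) is bijective on every admissible category over every qcqs base.*

Here $\mathbf Z^m$ records the ranks of the operands, and $c_j^{(a)}$ is the $j$-th Chern class of the $a$-th operand. The power series are arbitrary formal sums of monomials. The theorems of Riou and Zanchetta on (1) are special cases.

The proof rests on two geometric results, which I also believe to be new.

**Theorem B.** *For every qcqs scheme $X$ there is a smooth surjection $p:X'\to X$ such that:*

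1. *$X'$ has an ample line bundle;*
2. *$p^*:E(X)\to E(X')$ has a retraction for every oriented theory $E$ on an admissible category containing $X$.*

**Theorem C.** *Let $f:Y\to X$ be a morphism of qcqs schemes, where $Y$ has an ample line bundle. Then $f$ factors as $Y\to X'\to X$, where $X'\to X$ is smooth and $X'$ has an ample line bundle.*

For comparison, the Jouanolou–Thomason device [W, Proposition 4.4] requires an ample family and is adapted to $\mathbf A^1$-invariant theories. Gorinov and Kosolapov [GK] recently constructed affine models of separated schemes of finite type over a noetherian base. Their models are generally not smooth over $X$, and are equivalences in cdh-local $\mathbf A^1$-homotopy theory.

## 2. Proof of Theorem C

We first map $Y$ to a functor that is formally smooth over $X$ but need not be representable. We then show that this functor maps to a possibly singular scheme with an ample line bundle. An equalizer construction combines the two properties.

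### 2.1. Linear maps

In this section $X$ is noetherian, and a *prestack* is a presheaf of spaces on $X$-schemes. A complex on a prestack $\mathcal M$ is an object of $\lim_{T\to\mathcal M}D_{\rm qc}(T)$. Pullbacks and tensor products of complexes are derived. A section of $Q$ is a map $\mathcal O\to Q$.

Call a complex *good* if its pullback to every scheme is pseudo-coherent with no cohomology sheaves in positive degrees. Pullbacks of coherent sheaves on $X$ are good. Call a map of good complexes *onto* if it is surjective on $\mathcal H^0$ over every scheme. Its fibre is then good.

Let $u:Q\to Q'$ be onto, and let $q'$ be a section of $Q'$. Sections $q$ of $Q$ together with a homotopy $u(q)\simeq q'$ form a prestack $\mathcal N\to\mathcal M$. We call such a map $\mathcal N\to\mathcal M$ **linear**. When $Q'=0$ we write $\mathcal N=\operatorname{Tot}(Q)$. Linear maps are stable under base change.

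A map $\mathcal N\to\mathcal M$ is *formally smooth* if
$$\mathcal N(B')\to\mathcal N(B)\times_{\mathcal M(B)}\mathcal M(B')$$
is surjective on $\pi_0$ for every square-zero extension $B'\to B$ over $X$. This class contains open immersions and is stable under composition and base change. For schemes it is the usual notion.

Linear maps are formally smooth. Indeed, let $F=\operatorname{fib}(u)$. Over $\operatorname{Spec}B'$ the lifts of $q'$ form a nonempty torsor under $\Omega^\infty F(B')$, and $\pi_0F(B')\to\pi_0F(B)$ is surjective because $F$ is good.

We will use the standard formula
$$\operatorname{colim}_n H^j(Y,Q\otimes L^n)=H^j(Y_s,Q).\tag{2}$$
Here $Q\in D_{\rm qc}(Y)$, $s$ is a section of a line bundle $L$, and $Y_s$ is its nonvanishing locus.

**Lemma 2.1.** *Let $T$ be a noetherian $X$-scheme with an ample line bundle $L$ generated by sections $\tau_1,\dots,\tau_r$. Let $y:Y\to T$ be a morphism such that each $y^{-1}(T_{\tau_i})$ is affine. Let $\mathcal N\to T$ be linear. Then every lift $Y\to\mathcal N$ of $y$ factors over $T$ as*
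$$Y\to T'\to\mathcal N,$$
*where $T'$ is a scheme, affine and of finite type over $T$, and $T'\to\mathcal N$ is formally smooth.*

*Proof.* Replacing $Q$ by $Q\times_{Q'}\mathcal O$, we may assume $Q'=\mathcal O$ and $q'=1$. The lift is then a section $q$ of $y^*Q$ with $u(q)=1$.

Since $L$ is ample, $Q$ is represented by a bounded above complex $V^\bullet$ of vector bundles [TT, 2.3.1]. Consider the truncated Koszul complex on $\tau_1^e,\dots,\tau_r^e$:
$$C_e=\Big[\bigoplus_iL^e\to\bigoplus_{i<j}L^{2e}\to\dots\to L^{re}\Big],$$
placed in degrees $0,\dots,r-1$. The map $\mathcal O\to C_e$ is a quasi-isomorphism, and $\operatorname{colim}_eC_e$ is the Čech complex of the cover $(T_{\tau_i})$.

The preimages in $Y$ of these opens and of their intersections are affine. Hence the complex $\operatorname{colim}_e\Gamma(Y,y^*(C_e\otimes V^\bullet))$ computes $R\Gamma(Y,y^*Q)$. So for some $e$, the section $q$ is represented by a global $0$-cocycle $z$ of $y^*(C_e\otimes V^\bullet)$.

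The complex $C_e\otimes V^\bullet$ is a bounded above complex of vector bundles, exact in positive degrees. Its sheaf $W$ of $0$-cocycles is therefore a vector bundle whose formation commutes with base change. The map $W\to Q$ is onto, and $z$ is a section of $y^*W$ lifting $q$.

Let $T'$ be the scheme of sections of $W$ that map to $1\in\mathcal O$. It is a torsor under a vector bundle on $T$, and $z$ defines $Y\to T'$. The map $T'\to\mathcal N$ classifies lifts to $W$ of the tautological section of $Q$. It is thus linear, hence formally smooth. ∎

### 2.2. Reductions

Let $f:Y\to X$ be as in Theorem C, with $Y$ nonempty. There is an affine morphism $X\to X_0$ with $X_0$ of finite type over $\mathbf Z$ [TT, C.9]. A solution $X_0'$ for $Y\to X_0$ gives the solution $X_0'\times_{X_0}X$ for $f$. So we may assume $X$ noetherian.

Choose sections $s_1,\dots,s_r$ of an ample line bundle on $Y$ such that the $Y_{s_i}$ are affine, cover $Y$, and each map into an affine open of $X$. Replace $X$ by $X\times\mathbf P^{r-1}$ and $f$ by $(f,s)$. Now the $s_i$ are sections of $f^*L$ for a line bundle $L$ on $X$, and $f(Y_{s_i})\subset U_i$ for affine opens $U_i\subset X$. From here on we omit pullbacks from the notation.

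Let $I_i\subset\mathcal O_X$ be the ideal of the reduced complement of $U_i$. If $t$ is a section of $I_i\otimes L^n$ on an $X$-scheme, write $\bar t$ for its image in $L^n$. Then $\bar t$ vanishes at every point not lying over $U_i$.

On $Y_{s_i}$ the map $I_i\to\mathcal O$ is an equivalence. By (2), for large $n$ there are sections $t_i$ of $I_i\otimes L^n$ on $Y$ with $\bar t_i=s_i^n$. Replacing $L$ by $L^n$ and $s_i$ by $s_i^n$, we may assume $\bar t_i=s_i$.

### 2.3. A formally smooth prestack

Put $G=\bigoplus_{k=1}^rI_k$. Let $t=(t_k)$ be the tautological section on $\operatorname{Tot}(G\otimes L)$, and put $\tau_k=\bar t_k$. Let
$$\mathcal M_1\subset\operatorname{Tot}(G\otimes L)$$
be the open subprestack where the $\tau_k$ generate $L$. Section 2.2 provides a map $Y\to\mathcal M_1$.

For each $l$, choose finitely many generators $g_{la}$ of the module $G(U_l)$. Deligne's formula says that $G(U_l)=\operatorname{colim}_d\operatorname{Hom}(I_l^d,G)$, where $I_l^d$ is the ordinary power of the ideal. So for some $d\ge1$, every $g_{la}$ extends to a map
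$$\varphi_{la}=(\varphi_{lak})_k:I_l^d\to G=\textstyle\bigoplus_kI_k .$$
Let $\gamma_{la}$ be the image of $t_l^{\otimes d}$ under $I_l^{\otimes d}\to I_l^d\to G$. It is a section of $G\otimes L^d$ on $\mathcal M_1$, equal to $\tau_l^dg_{la}$ over $U_l$. On $\mathcal M_1$ define
$$\psi=(\tau_l^2\gamma_{la})_{l,a}:\ V=\bigoplus_{l,a}L^{-d-2}\longrightarrow G.$$
This map is onto. Indeed, the locus where $\tau_l$ is invertible lies over $U_l$, where the $g_{la}$ generate $G$.

For an integer $e\geq 1$, let $\mathcal M_2\to\mathcal M_1$ be the linear map classifying sections $v_1,\dots,v_r$ of $V\otimes L^{e+1}$ together with homotopies
$$\psi(v_i)\simeq\tau_i^e\,t\qquad(1\le i\le r).\tag{3}$$
Then $\mathcal M_2\to X$ is formally smooth.

On $Y$, the obstruction to lifting $t$ along $\psi$ lies in $H^1(Y,\operatorname{fib}(\psi)\otimes L)$. It vanishes on each affine $Y_{s_i}$, so by (2) it is killed by a power of each $s_i$. We may therefore fix $e$ so large that $Y\to\mathcal M_1$ lifts to a map $y_2:Y\to\mathcal M_2$.

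### 2.4. A map to a scheme with an ample line bundle

Consider the vector bundle over $X$ with coordinates
$$\tau_k\in L,\qquad v_{ila}\in L^{e-d-1},\qquad w_{lak}\in L^d.$$
Let $M$ be the locally closed subscheme where the $\tau_k$ generate $L$ and
$$\tau_i^e\tau_k=\sum_{l,a}v_{ila}\,\tau_l^2\,w_{lak}\quad\text{for all }i,k,\tag{4}$$
$$b\,w_{lak}=\varphi_{lak}(b)\,\tau_l^d\quad\text{for all }l,a,k\text{ and all local sections }b\text{ of }I_l^d.\tag{5}$$

There is a map $g:\mathcal M_2\to M$ over $X$. It uses the given $\tau_k$, takes $v_{ila}$ to be the components of $v_i$, and takes $w_{lak}$ to be the image in $L^d$ of the $k$-th component of $\gamma_{la}$.

Equation (4) follows from (3). To check (5), work on a small affine scheme and write the image of $t_l^{\otimes d}$ in $H^0(I_l^d\otimes L^d)$ as $\sum b_j\otimes\beta_j$. Then $\tau_l^d=\sum b_j\beta_j$ and $w_{lak}=\sum\varphi_{lak}(b_j)\beta_j$. Now use $b\,\varphi_{lak}(b_j)=\varphi_{lak}(b)\,b_j$.

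Let $\pi:M\to X$ be the projection, and put
$$\Sigma=\{z\in M:\ \text{for every }k,\ \tau_k(z)\ne0\text{ implies }\pi(z)\in U_k\}.$$
The image of $g$ lies in $\Sigma$.

**Lemma 2.2.** *The set $\Sigma$ is open in $M$, and $L$ is ample on $\Sigma$.*

*Proof.* The set $\Sigma$ is constructible in the noetherian scheme $M$. To show that it is open, it suffices to show that it is stable under generization.

Let $z'$ be a generization of $z\in\Sigma$, and put $J=\{k:\pi(z')\notin U_k\}$. Let $(A,\mathfrak m)$ be the local ring at $z$ of the reduced closure of $z'$. It is a noetherian local domain with fraction field $\kappa(z')$. Trivialize $L$ over $A$, and let $\mathfrak a\subset A$ be the ideal generated by the $\tau_k$ with $k\in J$. We must show that $\mathfrak a=0$.

For $k\in J$ we have $\pi(z)\notin U_k$, so $\tau_k(z)=0$. Thus $\mathfrak a\subset\mathfrak m$.

Let $k\in J$ and $l\notin J$. Since $\pi(z')\in U_l$, we can apply (5) at $z'$ with $b=1$. The section $\varphi_{lak}(1)$ lies in $I_k$, so it vanishes at $\pi(z')$. Hence $w_{lak}=0$ in $A$.

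Choose $i$ such that $\tau_i$ is a unit of $A$. For $k\in J$, only terms with $l\in J$ survive in (4), so $\tau_k\in\mathfrak a^2$. Thus $\mathfrak a=\mathfrak a^2$, and Nakayama's lemma gives $\mathfrak a=0$.

Finally, $\Sigma_{\tau_k}$ is locally closed in a vector bundle over the affine scheme $U_k$, so it is quasi-affine. The morphism $\tau:\Sigma\to\mathbf P^{r-1}_{\mathbf Z}$ is therefore quasi-affine, and $L=\tau^*\mathcal O(1)$ is ample. ∎

We now regard $g$ as a map $\mathcal M_2\to\Sigma$, and put $y=gy_2:Y\to\Sigma$. Note that $y^*\tau_i=s_i$.

### 2.5. The equalizer

Apply Lemma 2.1 to $y$ and the linear map $\Sigma\times_X\operatorname{Tot}(G\otimes L)\to\Sigma$. In the resulting scheme, let $T_1$ be the open preimage of $\Sigma\times_X\mathcal M_1$. We obtain
$$Y\to T_1\to\Sigma\times_X\mathcal M_1,$$
where the second map is formally smooth. The scheme $T_1$ is quasi-affine and of finite type over $\Sigma$, so $L$ is ample on it.

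Apply Lemma 2.1 again, to $T_1\times_{\mathcal M_1}\mathcal M_2\to T_1$, using the sections $\tau_i$ pulled back from $\Sigma$. This factors $(y,y_2)$ as
$$Y\to T_2\to\Sigma\times_X\mathcal M_2 .$$
The second map is formally smooth, and $T_2$ is quasi-affine and of finite type over $\Sigma$.

Define $X'$ by the cartesian square
$$\begin{array}{ccc}X'&\longrightarrow&T_2\\ \downarrow&&\downarrow\\ \mathcal M_2&\xrightarrow{(g,\mathrm{id})}&\Sigma\times_X\mathcal M_2 .\end{array}$$
The bottom map is a base change of the diagonal of $\Sigma$ over $X$, which is a closed immersion because $\Sigma$ is separated. Hence $X'$ is a closed subscheme of $T_2$. In particular it is of finite type over $X$, and $L$ is ample on it.

The maps $X'\to\mathcal M_2\to X$ are formally smooth, so $X'\to X$ is smooth. Since $y=gy_2$, the map $Y\to T_2$ factors through $X'$. This proves Theorem C. ∎

## 3. Proof of Theorem B

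We build a version of the nerve of an affine cover of $X$, with large projective spaces in place of simplices. It has an ample line bundle, so Theorem C applies to it.

### 3.1. Two consequences of the axioms

**Lemma 3.1.** *Let $E$ be an oriented theory and $X\in\mathcal C$.*

(a) *If $X$ is covered by $n$ quasi-compact opens on which $L$ is trivial, then $c(L)^n=0$ in $\pi_0R(X)$. In particular, $c(L)$ is always nilpotent.*

(b) *Let $V$ have rank $q$, and let $V\to\mathcal O^n$ be surjective, with $n\geq1$. The fibre of $E(\mathbf P(V))\to E(X\times\mathbf P^{n-1})$ is the direct summand $\bigoplus_{n\le j<q}h^jE(X)$.*

*Proof.* If $X=U\cup U'$, the fibre of $R(X)\to R(U)$ is the fibre of $R(U')\to R(U\cap U')$, so it is an $R(U')$-module. Hence the product of a class vanishing on $U$ with a class vanishing on $U'$ is zero. Induction gives (a).

By (a), $h^n=0$ on $X\times\mathbf P^{n-1}$. Now (b) follows from the projective bundle formula. ∎

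### 3.2. A finite diagram of affine opens

**Lemma 3.2.** *Every qcqs scheme $X$ has a finite cover $\mathcal P$ by affine opens such that the intersection of any two members is a union of members. Order $\mathcal P$ by inclusion. Then $F(X)\simeq\lim_{U\in\mathcal P^{\rm op}}F(U)$ for every Zariski sheaf $F$ of spaces or spectra.*

*Proof.* We construct $\mathcal P$ by induction on the size of an affine cover. Suppose $X=X_1\cup U$, where $U$ is affine and $X_1$ has such a cover $\mathcal P_1$. For each $V\in\mathcal P_1$, choose a finite affine cover of $V\cap U$. Adjoin to $\mathcal P_1$ the open $U$, the chosen opens, and all finite intersections of the chosen opens. These intersections are affine because $U$ is separated. The resulting cover has the required property.

For the second claim, we show by induction on $|\mathcal D|$ that $F(\bigcup\mathcal D)\simeq\lim_{\mathcal D^{\rm op}}F$ for every downward closed $\mathcal D\subset\mathcal P$. The empty case is clear. Otherwise let $U\in\mathcal D$ be maximal. The nerve of $\mathcal D$ is the union of the nerves of $\mathcal D\setminus\{U\}$ and $\mathcal D_{\le U}$, which meet in the nerve of $\mathcal D_{<U}$. Moreover,
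$$\bigcup\mathcal D_{<U}=U\cap\bigcup(\mathcal D\setminus\{U\}).$$
Mayer–Vietoris completes the induction. ∎

Assume $X$ nonempty and fix such a $\mathcal P$. Let $\mathcal T$ be the finite poset of pairs $(V,\sigma)$, where $V\in\mathcal P$ and $\sigma$ is a nonempty chain in $\mathcal P_{\ge V}$. It is ordered by inclusion in both entries.

The projection $\mathcal T\to\mathcal P$ is cofinal. Indeed, fix $V_0\in\mathcal P$. The poset $\{(V,\sigma):V\supset V_0\}$ deformation retracts, by $(V,\sigma)\mapsto(V_0,\sigma)$, onto the poset of nonempty chains in $\mathcal P_{\ge V_0}$. The latter is contractible because $\mathcal P_{\ge V_0}$ has a least element. Consequently
$$F(X)\simeq\lim_{(V,\sigma)\in\mathcal T^{\rm op}}F(V).\tag{6}$$

### 3.3. Construction of $X'$

For $n\ge1$ and a nonempty subset $\sigma\subset\mathcal P$, let $P_n^\sigma$ be the projective space over $\mathbf Z$ with coordinates $t_{U,j}$, where $U\in\sigma$ and $1\le j\le n$. These spaces are related by coordinate inclusions as $n$ and $\sigma$ grow.

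Put $q=|\mathcal P|$, let $\delta-1$ be the dimension of the nerve of $\mathcal T$, and set $N=q^\delta$.

The *support* of a monomial $\mu$ in the $t_{U,j}$, $j\le N$, is the set of those $U$ that occur in it. If the support is a nonempty chain, let $U_\mu$ be its least member. Define a graded ring
$$A=\mathbf Z\oplus\bigoplus_{\operatorname{supp}\mu\text{ a nonempty chain}}\mathcal O(U_\mu)\,\mu .$$
The product $(a\mu)(a'\mu')$ is obtained by restricting $a$ and $a'$ to $U_{\mu\mu'}$ and multiplying, if the support of $\mu\mu'$ is a chain. Otherwise it is zero. Put
$$Y=\bigcup_{U,j}D_+(t_{U,j})\subset\operatorname{Proj}A.$$
The morphism $Y\to P_N^{\mathcal P}$ is affine, so $Y$ has an ample line bundle.

The formula $a\mapsto(a\,t_{U,j})/t_{U,j}$ defines a morphism $D_+(t_{U,j})\to U$. Two charts are disjoint unless their opens are comparable. If $U'\subset U$, the two morphisms agree on the overlap, because
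$$(a\,t_{U,j})\,t_{U',j'}=(a|_{U'}\,t_{U',j'})\,t_{U,j}.$$
They therefore glue to a morphism $Y\to X$.

For $(V,\sigma)\in\mathcal T$, define $A\to\mathcal O(V)[t_{U,j}:U\in\sigma]$ by restricting coefficients to $V$ and killing the monomials not supported in $\sigma$. This gives $X$-morphisms $V\times P_N^\sigma\to Y$, compatible as $(V,\sigma)$ varies.

By Theorem C, factor $Y\to X$ through a smooth $p:X'\to X$ such that $X'$ has an ample line bundle. We obtain compatible $X$-morphisms
$$V\times P_N^\sigma\longrightarrow X',\qquad(V,\sigma)\in\mathcal T.\tag{7}$$
In particular $p$ is surjective. It is also quasi-projective, so $X'$ belongs to every admissible category containing $X$. The auxiliary scheme $Y$ need not belong to that category, and we do not use it again.

### 3.4. The retraction

Let $E$ be an oriented theory, and put
$$\Phi_n(V,\sigma)=\operatorname{fib}\big(E(V\times P_n^{\mathcal P})\to E(V\times P_n^\sigma)\big).$$
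By Lemma 3.1(b), this is the direct summand spanned by the $h^j$ with $n|\sigma|\le j<nq$. Thus $\Phi_{qn}(V,\sigma)$ involves only powers $h^j$ with $j\ge qn$, and these vanish on $V\times P_n^{\mathcal P}$. So each restriction map $\Phi_{qn}(V,\sigma)\to\Phi_n(V,\sigma)$ is nullhomotopic.

The skeleta of the nerve give every limit over $\mathcal T^{\rm op}$ a natural filtration with $\delta$ graded pieces. Each piece is a finite sum of shifts of values of the diagram. A composite of $\delta$ filtered maps, each null on all graded pieces, is null. Since $N=q^\delta$, the map $\lim\Phi_N\to\lim\Phi_1$ is null.

Applying (6) to $E(-\times P_N^{\mathcal P})$ gives a cofibre sequence
$$\lim\Phi_N\to E(X\times P_N^{\mathcal P})\to\Lambda:=\lim_{\mathcal T^{\rm op}}E(V\times P_N^\sigma).$$
Let $\rho:E(X\times P_N^{\mathcal P})\to E(X\times P_1^{\mathcal P})\to E(X)$ be restriction to a coordinate point. Its restriction to $\lim\Phi_N$ factors through $\lim\Phi_N\to\lim\Phi_1$, so it is null. Therefore $\rho$ extends to a map $\rho':\Lambda\to E(X)$.

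By construction, $\rho'$ is a retraction of the pullback map $E(X)\to\Lambda$. By (7), that pullback map factors through $p^*:E(X)\to E(X')$. This proves Theorem B. ∎

## 4. Proof of Theorem A

Shifting $E$, we may assume $i=0$. For a presheaf of spaces $\mathcal X$ on $\mathcal C$, put
$$H(\mathcal X)=\pi_0E(\mathcal X),\qquad \operatorname{Op}(\mathcal X)=\operatorname{Nat}(\pi_0\mathcal X,E_0)=\lim_{X\to\mathcal X}E_0(X).$$
There is a natural $\pi_0R(\mathcal X)$-linear map $H(\mathcal X)\to\operatorname{Op}(\mathcal X)$, bijective for representable $\mathcal X$.

Below, $F$ denotes either $H$ or $\operatorname{Op}$. Both satisfy the projective bundle formula for vector bundles on any presheaf $\mathcal X$. To see this, take the limit over $X\to\mathcal X$ of the formula for $E$, respectively $E_0$. In particular, the sections $0$ and $1$ induce the same map $F(\mathcal X\times\mathbf P^1)\to F(\mathcal X)$.

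For $F=H$, the next two lemmas are versions of results of Annala–Iwasa [AI1, AI2]. The use of projective spaces as homotopies follows those papers and [AHI]. We give proofs because we need both functors, on any admissible category.

**Lemma 4.1.** *Restriction along $\mathcal O(1)$ gives an isomorphism*
$$F(\mathcal X\times\mathrm{Pic})\cong F(\mathcal X\times\mathbf P^\infty)=F(\mathcal X)[[x]].$$

*Proof.* For a line bundle $L$ on a presheaf $\mathcal Y$, put $P_n(L)=\mathbf P(L\oplus\mathcal O^n)$ and $P_\infty(L)=\operatorname{colim}_nP_n(L)$. Restriction to a projective subbundle is surjective in every degree. So there are no $\lim^1$ terms, and $F(P_\infty(L))=\lim_nF(P_n(L))$. The same reasoning gives the equality in the statement.

We claim that the inclusion $\iota:\mathcal Y\times\mathbf P^\infty\to P_\infty(L)$ induces an isomorphism on $F$. First let $\mathcal Y=X\in\mathcal C$. By Lemma 3.1, the fibre of $E(P_n(L))\to E(X\times\mathbf P^{n-1})$ is the summand $h^nE(X)$, and $h$ is nilpotent on each $P_n(L)$. So the tower of fibres is pro-zero, and $\iota$ induces isomorphisms on $\lim_nE$ and $\lim_nE_0$. Taking limits over $X\to\mathcal Y$ proves the claim in general.

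Let $s:\mathcal Y\to P_\infty(L)$ be the section given by the quotient $L$, so that $s^*\mathcal O(1)=L$. Take $\mathcal Y=\mathcal X\times\mathrm{Pic}$ with its universal line bundle, and define
$$\beta=s^*(\iota^*)^{-1}\mathrm{pr}^*:F(\mathcal X\times\mathbf P^\infty)\to F(\mathcal X\times\mathrm{Pic}).$$

Let $\kappa:\mathcal X\times\mathbf P^\infty\to\mathcal Y$ and $\kappa':P_\infty(L)\to\mathcal Y$ be the maps over $\mathcal X$ classifying $\mathcal O(1)$. Then $\kappa's=\mathrm{id}$ and $\kappa'\iota=\kappa\circ\mathrm{pr}$. Hence $\beta\kappa^*=\mathrm{id}$.

Conversely, let $f\in F(\mathcal X)[[x]]$, and pull the construction back to $\mathcal X\times\mathbf P^k$ with $L=\mathcal O(1)$. There $P_n(L)$ is the product of $\mathcal X$ with an object of $\mathcal C$, on which $h$ is nilpotent. So the classes $f(h)$ are defined and compatible in $n$, and they represent $(\iota^*)^{-1}\mathrm{pr}^*f$. Their pullback along $s$ is $f(c(L))$, which is the restriction of $f$ to $\mathcal X\times\mathbf P^k$. As $k$ is arbitrary, $\kappa^*\beta=\mathrm{id}$. ∎

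Let $\mathrm{Vect}_d$ be the presheaf of groupoids of vector bundles of rank $d$.

**Lemma 4.2.** *The direct sum map $\mathrm{Pic}^d\to\mathrm{Vect}_d$ induces an isomorphism*
$$F(\mathcal X\times\mathrm{Vect}_d)\cong F(\mathcal X)[[x_1,\dots,x_d]]^{\mathfrak S_d}=F(\mathcal X)[[c_1,\dots,c_d]],$$
*where the $c_j$ are the elementary symmetric functions.*

*Proof.* Let $\mathrm{Fl}_d$ classify bundles with a complete flag $0=V_0\subset\dots\subset V_d=V$. Taking split flags and taking graded pieces give maps $\mathrm{Pic}^d\to\mathrm{Fl}_d\to\mathrm{Pic}^d$ whose composite is the identity.

The composite in the other order is $\mathbf P^1$-homotopic to the identity. A homotopy is the Rees bundle
$$\sum_jV_j\boxtimes\mathcal O(-j[0])\subset V\boxtimes\mathcal O_{\mathbf P^1},$$
flagged by its partial sums. Its fibre at $1$ is the given flag, and its fibre at $0$ is the associated split flag. Put $M=F(\mathcal X)$. By Lemma 4.1,
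$$F(\mathcal X\times\mathrm{Fl}_d)=M[[x_1,\dots,x_d]].$$

The map $\mathrm{Fl}_d\to\mathrm{Vect}_d$ is an iterated projective bundle. Numbering the graded pieces from the top, we get
$$M[[x_1,\dots,x_d]]=\bigoplus_{0\le\alpha_j\le d-j}x^\alpha\,F(\mathcal X\times\mathrm{Vect}_d).$$
So $F(\mathcal X\times\mathrm{Vect}_d)$ embeds in $M[[x_1,\dots,x_d]]$. Its image consists of symmetric series, since direct sum is symmetric.

The same monomials $x^\alpha$ form a basis of $\mathbf Z[x_1,\dots,x_d]$ over $\mathbf Z[c_1,\dots,c_d]$. Working degree by degree, the displayed decomposition therefore also holds with the group of all symmetric series in place of $F(\mathcal X\times\mathrm{Vect}_d)$. So the inclusion is an equality. ∎

Now put $\mathrm{Vect}_\infty=\operatorname{colim}_d\mathrm{Vect}_d$, with transition maps $V\mapsto V\oplus\mathcal O$, and let $\mathcal Z=\mathbf Z\times\mathrm{Vect}_\infty$. The rule $(n,V)\mapsto[V]-\operatorname{rk}V+n$ defines compatible maps $\mathcal Z\to K$ and $\mathcal Z\to K_0^{\rm vb}$.

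**Step 1: computation for $\mathcal Z^m$.** Apply Lemma 4.2 to each factor of $\mathrm{Vect}_d^m$. The transition maps from $d+1$ to $d$ set the variables $c_{d+1}^{(a)}$ to zero. They are surjective, also for all shifts of $E$, so there is no $\lim^1$ term. Therefore
$$H(\mathcal Z^m)\xrightarrow{\ \sim\ }\operatorname{Op}(\mathcal Z^m)\cong\prod_{\mathbf Z^m}E_0(S)[[c_j^{(a)}]].$$

**Step 2: $H(K^m)\to H(\mathcal Z^m)$ is bijective.** Since $E$ is a sheaf, we may replace the factor $\mathbf Z$ of $\mathcal Z$ by its sheafification $\underline{\mathbf Z}$. On an affine scheme, $\underline{\mathbf Z}\times\mathrm{Vect}_\infty\to K$ is a homology equivalence, by the group completion theorem. Its $m$-th power therefore induces an equivalence of suspension spectra on affine objects of $\mathcal C$. A Zariski sheaf on qcqs schemes is right Kan extended from the affine objects, by the usual Mayer–Vietoris induction. Hence $E(K^m)\simeq E(\mathcal Z^m)$.

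**Step 3: the restriction maps from $\operatorname{Op}(K_0^m)$ and $\operatorname{Op}((K_0^{\rm vb})^m)$ to $\operatorname{Op}(\mathcal Z^m)$ are injective.**

First let $X'$ have an ample line bundle $L$. Then $K_0(X')=K_0^{\rm vb}(X')$ [TT, §3], and every class has the form $[V]-n$. To see the latter, let $W$ be a vector bundle. For large $k$ there are exact sequences of vector bundles
$$0\to W'\to(L^{-k})^{\oplus a}\to W\to0,\qquad0\to L^{-k}\to\mathcal O^{b}\to W''\to0.$$
They give $-[W]=[W']+a[W'']-ab$. So every class of constant rank on $X'$ comes from $\mathcal Z(X')$.

Now let $\theta$ be an operation of either kind that vanishes on $\mathcal Z^m$. Let $\xi$ be an $m$-tuple of classes on $X\in\mathcal C$. To prove $\theta(\xi)=0$, we may split $X$ into finitely many open and closed pieces and assume the ranks constant.

Take $p:X'\to X$ from Theorem B. Then $p^*\xi$ comes from $\mathcal Z^m(X')$, so
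$$p^*\theta(\xi)=\theta(p^*\xi)=0.$$
Since $p^*$ is injective, $\theta(\xi)=0$.

**Conclusion.** Consider the maps
$$H(K^m)\to\operatorname{Op}(K_0^m)\to\operatorname{Op}((K_0^{\rm vb})^m)\to\operatorname{Op}(\mathcal Z^m).$$
By Steps 1 and 2, the total composite is bijective. By Step 3, the last map and the composite of the last two are injective. Hence all three maps are bijective, and Step 1 gives the power series description. This proves Theorem A. ∎

## 5. Consequences and sharpness

### 5.1. Algebraic structures

**Corollary 5.1.** *On any admissible category over any qcqs base, $K$ has a unique structure of special $\lambda$-ring with duality, in the homotopy category of presheaves, for which $K_0^{\rm vb}\to K_0$ is a homomorphism. The same holds for the presheaf of sets $K_0$.*

*Proof.* The presheaf $K_0^{\rm vb}$ has such a structure [SGA6, VI]. By Theorem A, each structure map $(K_0^{\rm vb})^m\to K_0^{\rm vb}\to K_0$ extends uniquely to $K_0^m$, and lifts uniquely to a homotopy class $K^m\to K$. The two sides of each axiom agree on $(K_0^{\rm vb})^m$, so they agree by Theorem A. ∎

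In the same way, any identity between natural operations that holds for virtual vector bundles holds for all perfect complexes, even on schemes without enough vector bundles.

### 5.2. Jouanolou's trick without an ample family

**Corollary 5.2.** *Let $S$ be qcqs and $X$ a smooth $S$-scheme. There is a smooth morphism $J\to X$, with $J$ an affine scheme, that has a section in the motivic homotopy category $\mathcal H(S)$.*

*Proof.* Let $\Delta^\sigma\subset P_N^\sigma$ be the affine space where the sum of the coordinates is invertible. By (7) we have maps
$$\operatorname{hocolim}_{\mathcal T}\,(V\times\Delta^\sigma)\to X'\to X.$$
The composite is a motivic equivalence, by $\mathbf A^1$-invariance and (6). Since $X'$ has an ample line bundle, it has a vector bundle torsor $J\to X'$ with $J$ affine [W, Proposition 4.4]. This torsor is a motivic equivalence. ∎

### 5.3. Affine schemes do not suffice

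**Proposition 5.3.** *Let $k$ be a field, $A=k[t^2,t^3]$ and $S=\operatorname{Spec}A$. On the category of affine $S$-schemes, or of smooth affine $S$-schemes, the map (1) is not injective. For $X=\mathbf P^1_S$, the scheme $X'$ in Theorem B cannot be chosen affine.*

*Proof.* Let $B$ be a $k$-algebra. The conductor square of $A\subset k[t]$, tensored with $B$, gives Milnor's exact sequence of $K_0(B)$-modules
$$K_1(B[t])\oplus K_1(B)\to K_1(B[\varepsilon])\xrightarrow{\partial}K_0(A\otimes_kB),\qquad\varepsilon^2=0.$$
Taking $B=k$ shows that $u=\partial(1+\varepsilon)\in K_0(A)$ is nonzero.

Let $L$ be an invertible $B$-module. The product of $1+\varepsilon\in K_1(B[\varepsilon])$ with $[L]-1$ has determinant $1$ and is trivial modulo $\varepsilon$. It is therefore trivial, because $SK_1$ is invariant under nilpotent extensions. Hence $u([L]-1)=0$ in $K_0(A\otimes_kB)$. If $B$ is an $A$-algebra, the same equality follows in $K_0(B)$.

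So the operation $\xi\mapsto u\cdot([\det\xi]-1)$ vanishes on every affine $S$-scheme. On $\mathbf P^1_S$ it sends $[\mathcal O(1)]$ to $uh$, which is nonzero by the projective bundle formula.

By Theorem A, this operation comes from a nonzero endomorphism of $K$. That endomorphism remains nonzero on affine schemes, because $K$ is right Kan extended from them, yet there it induces zero on $K_0$. This proves the first claim. The nonzero class $uh$ dies on every affine scheme over $\mathbf P^1_S$, which proves the second. ∎
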